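# The Displacement Operator of Interacting Defects in Free Scalar CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free scalar fields admit conformal defects with interactions localized on them. For such defects the displacement coefficient $C_D$, which fixes a Weyl anomaly, has so far been computed perturbatively or bounded numerically. We derive a non-perturbative formula for $C_D$ that holds for unitary defects of any codimension and any number of free scalars. It has an elastic term, fixed by the bulk propagator, and an inelastic term, which measures the transverse momentum of scattered radiation. The inelastic term vanishes at all the interacting fixed points of Bashmakov and Sisti. Their $C_D$ is therefore fixed to all orders by $\langle\phi^2\rangle$, and this corrects two of their results. For a boundary of one scalar we show $\frac12(1+|S|^2)\le C_D/C_D^{\rm free}\le 1$, where $|S|^2$ is the probability of elastic reflection. The lower bound is optimal, and only Dirichlet and Neumann conditions reach the upper one.

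## 1 Introduction

A conformal field theory in $d$ dimensions can be probed with a $p$-dimensional defect of codimension $q=d-p$. A flat defect is conformal if it preserves $SO(p+1,1)\times SO(q)$. We write $\sigma$ for the coordinates along it and $x_\perp^i=r\,n^i$ for the transverse ones, with $n$ a unit vector.

The smaller symmetry group leaves room for new data. Bulk operators acquire one-point functions. For a free scalar $\phi$ and for the stress tensor along the defect these are

$$
\langle\phi^2\rangle=\frac{a_{\phi^2}}{r^{d-2}},\qquad \langle T_{\parallel\parallel}\rangle=-\frac{(q-1)\,a_T}{r^d}. \tag{1.1}
$$

The broken translations define the displacement operator [2], a defect primary with

$$
\partial_\mu T^{\mu i}=\delta^{q}(x_\perp)\hat D^i,\qquad \langle \hat D^i(\sigma)\hat D^j(0)\rangle=\frac{C_D\,\delta^{ij}}{|\sigma|^{2p+2}}, \tag{1.2}
$$

where the first equation holds up to total derivatives. For surface defects these numbers are Weyl anomaly coefficients [3,4]. In the conventions of [1],

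$$
d_1=\frac{3\pi^2}{4}C_D,\qquad d_2=-6\pi(d-1)\,{\rm vol}(S^{d-3})\,a_T. \tag{1.3}
$$

Even a free bulk can support interacting defects, although the possibilities are restricted [5]. Bashmakov and Sisti [1] constructed several families: surface defects in $d=3$ and $d=5$ built from minimal models, Yukawa defects, and interacting monodromy defects. They noted that the bulk propagator, and hence $a_{\phi^2}$ and $a_T$, depends on the dynamics only through one number $\xi$. The coefficient $C_D$ is harder, since it involves four bulk fields. It was found in [1] in closed form for Gaussian defects and to the first non-trivial order for interacting ones. Gaussian monodromy defects were treated earlier in [6,7].

For boundaries, the closest work is by Behan, Di Pietro, Lauria and van Rees [8,9]. They related $C_D$ to boundary three-point coefficients and bounded it numerically for one scalar in $d=3,4$. They also observed that a Gaussian family lies very close to their lower bound.

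We obtain the following results at any coupling.

- In every codimension, $C_D$ is given by the single formula (4.9).
- At all the interacting fixed points of [1], $C_D$ is an explicit linear function of $\xi$.
- For boundaries of $N$ scalars in any $d\ge3$, $C_D$ lies between one half and one times its free value. The Gaussian curve of [8,9] is the exact lower bound.
- For monodromy defects with one singular mode, the proportionality between $C_D$ and $a_T$ is exact, whereas [1] reports that interactions break it. With two singular modes it can fail, by an amount that we bound.

Two ideas are borrowed. Regularity of bulk-defect-defect correlators was used in [5,8]. Positivity of the flux at null infinity was used in [10], and it bounds $C_D$ for two-dimensional interfaces [11].

### Content of the paper

Section 2 decomposes the bulk field into angular channels. In Section 3 we use Euclidean Ward identities to fix $C_D$ up to one unknown per pair of channels, and show that this unknown usually vanishes. In Section 4 we identify it with a momentum flux and bound it. Sections 5, 6 and 7 apply the result in codimension one, three and two. Appendix A justifies the momentum balance used in Section 4, and Appendix B contains two independent checks.

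## 2 Defects in bulk-free scalar theories

We take $N$ real scalars with action $\frac12\int(\partial\phi)^2$ in $d\ge3$. For $q=2$ we allow an $O(N)$ monodromy. For $q=1$ we allow either a boundary or an interface.

We assume the usual axioms of a unitary defect CFT: a unique vacuum, convergent bulk and defect operator expansions, and continuation to Lorentzian signature. We also assume that no operator of dimension zero appears in the defect expansion of $\phi$, so that $\phi$ has no classical profile. The defect need not be weakly coupled, Lagrangian or local.

### 2.1 Bulk-bulk propagator

Expand the field in orthonormal, $\mathbb R^N$-valued harmonics $Y_a$ on the transverse sphere:

$$
\phi=r^{1-q/2}\sum_a Y_a(n)\,\varphi_a(\sigma,r),\qquad \Big(\partial_\sigma^2+\partial_r^2+\frac1r\partial_r-\frac{\nu_a^2}{r^2}\Big)\varphi_a=0. \tag{2.1}
$$

For $q\ge3$, $\nu=\ell+q/2-1$. For $q=2$, $\nu=|s|$ with $s$ the transverse spin. For $q=1$, $\nu=1/2$, and the "sphere" is one point for a boundary and two points for an interface. We call each $a$ a *channel*.

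A channel contains at most two defect primaries $\hat O_{a,\lambda}$, with index $\lambda=\pm\nu_a$ and dimension $p/2+\lambda$:

$$
\varphi_a=\sum_\lambda r^\lambda\Big(1-\frac{r^2\partial_\sigma^2}{4(1+\lambda)}+\dots\Big)\hat O_{a,\lambda}. \tag{2.2}
$$

Unitarity allows a negative index only if $\nu_a<\min(1,p/2)$ [5].

Write the two-point functions as

$$
\langle \hat O_{a,\lambda}(\sigma)\hat O_{b,\lambda}(0)\rangle=\frac{\Gamma(\frac p2+\lambda)}{2\pi^{p/2}\,\Gamma(1+\lambda)}\,\frac{(w_\lambda)_{ab}}{|\sigma|^{p+2\lambda}}. \tag{2.3}
$$

The matrices $w_\lambda$ are real, symmetric and non-negative. The contact term in the bulk equation of motion requires $w_\nu+w_{-\nu}=1$, so we can choose the $Y_a$ to diagonalize both. We set $w_{a,-\nu_a}=\xi_a\in[0,1]$. In momentum space along the defect, the propagator of $\varphi_a$ is then

$$
g_a=\sum_\lambda w_{a,\lambda}\,I_\lambda(kr_1)K_{\nu_a}(kr_2),\qquad r_1<r_2. \tag{2.4}
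$$

An operator of zero weight vanishes. We call a channel *mixed* if $0<\xi_a<1$.

For $p=1$, correlators may depend on the ordering of the operators. In that case we average every correlator over $\sigma\to-\sigma$. This changes neither $C_D$ nor the identities used below.

### 2.2 Linked channels

Define the real symmetric matrices

$$
n^i_{ab}=\oint n^i\,Y_a\cdot Y_b,\qquad \sum_{i,b}(n^i_{ab})^2=1. \tag{2.5}
$$

For $q\ge2$, multiplication by $n^i$ changes the angular momentum by one unit. For $q=1$, all $\nu_a$ equal $1/2$. In either case, $n^i_{ab}\ne0$ implies that signs can be chosen with

$$
\mu_a=\pm\nu_a,\qquad \mu_b=\pm\nu_b,\qquad \mu_a+\mu_b=1. \tag{2.6}
$$

We call such a pair *linked*. The signs depend on the pair. Within a linked pair we write

$$
u_a=w_{a,\mu_a},\qquad v_a=1-u_a,
$$

and similarly for $b$.

The identity $\partial_i=\frac12[\partial^2,x_\perp^i]$ shows how a transverse derivative acts on channels:

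$$
(\partial_i\phi)_a=\sum_b n^i_{ab}\,\mathcal D_b\varphi_b,\qquad \mathcal D_b=\partial_r+\frac{1+\nu_b^2-\nu_a^2}{2r}=\partial_r+\frac{\mu_b}{r}. \tag{2.7}
$$

## 3 The displacement operator

### 3.1 The three-point function

For a linked pair, consider

$$
G^i_{ab}=\langle\varphi_a(\sigma,r_1)\,\varphi_b(0,r_2)\,\hat D^i(\infty)\rangle .
$$

First replace $\varphi_b$ by one of its primaries $\hat O_{b,\lambda}$. The resulting function of $\sigma^2$ and $r_1$ solves (2.1) and is homogeneous of degree $1-\lambda$. It is also regular at $\sigma=0$, because the operators are still separated there.

Equation (2.1) then fixes its power series in $\sigma^2$ from the first term, so the function is unique up to normalization. For $\lambda=\mu_b$ it is $r_1^{\mu_a}$. For $\lambda=-\mu_b$ it is $r_1^{-\mu_a}(\sigma^2-p\,r_1^2/2\mu_b)$. Restoring the descendants with (2.2) gives

$$
G^i_{ab}=A^i_{ab}\,r_1^{\mu_a}r_2^{\mu_b}+B^i_{ab}\,r_1^{-\mu_a}r_2^{-\mu_b}\Big(\sigma^2-\frac{p\,r_1^2}{2\mu_b}-\frac{p\,r_2^2}{2\mu_a}\Big). \tag{3.1}
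$$

Thus $A$ is the three-point coefficient of $\hat O_{a,\mu_a}\hat O_{b,\mu_b}\hat D$, and $B$ is that of $\hat O_{a,-\mu_a}\hat O_{b,-\mu_b}\hat D$. The other two combinations vanish. In particular,

$$
u_au_b=0\ \Rightarrow\ A^i_{ab}=0,\qquad v_av_b=0\ \Rightarrow\ B^i_{ab}=0. \tag{3.2}
$$

### 3.2 Two-point function of the displacement

Let $\Phi^i=r^{q-1}\oint n_jT^{ji}$ be the momentum flux through a transverse sphere. By (1.2), $\Phi^i$ equals $\hat D^i$ up to $\sigma$-derivatives. These drop out of a correlator with $\hat D(\infty)$, by translation invariance. Hence $qC_D=\sum_i\langle\Phi^i\hat D^i(\infty)\rangle$.

On shell,

$$
T^{\mu i}=\tfrac12\big(\partial^\mu\phi\cdot\partial^i\phi-\phi\cdot\partial^\mu\partial^i\phi\big)+{\rm const}\times(\partial^\mu\partial^i-\delta^{\mu i}\partial^2)\phi^2 .
$$

The last term is the divergence of an antisymmetric tensor, so it adds only $\sigma$-derivatives to $\Phi^i$. Up to such terms, (2.7) gives

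$$
\Phi^i=\frac r2\sum_{a,b}n^i_{ab}\big(\partial_r\varphi_a\,\mathcal D_b\varphi_b-\varphi_a\,\partial_r\mathcal D_b\varphi_b\big). \tag{3.3}
$$

The only singular term in the bulk expansion $\phi\times\phi$ is the identity, and $\langle\hat D\rangle=0$. We may therefore evaluate (3.3) on (3.1) at coincident points. Using

$$
\mathcal D_bG^i_{ab}=2\mu_bA^i_{ab}\,r_1^{\mu_a}r_2^{-\mu_a}-\frac{p}{\mu_a}B^i_{ab}\,r_1^{-\mu_a}r_2^{\mu_a},
$$

we find

$$
qC_D=\sum_{i,a,b}n^i_{ab}\big(2\mu_a\mu_bA^i_{ab}+pB^i_{ab}\big). \tag{3.4}
$$

A pair contributes only if $\mu_a$ and $\mu_b$ are both non-zero and both allowed by unitarity. From now on, sums run over these finitely many ordered pairs. For them $\mu_a$ is not an integer, and we define

$$
W_{ab}=\frac{2\mu_a\mu_b\sin(\pi\mu_a)}{\pi^{p+1}}\,\Gamma\Big(\frac p2+\mu_a\Big)\Gamma\Big(\frac p2+\mu_b\Big), \tag{3.5}
$$

$$
2\mu_a\mu_bA^i_{ab}=W_{ab}X^i_{ab},\qquad pB^i_{ab}=W_{ab}Z^i_{ab}.
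$$

Each term of (3.4) then becomes $n^i_{ab}W_{ab}(X^i_{ab}+Z^i_{ab})$.

### 3.3 The Ward identity

The difference $X-Z$ is fixed by

$$
\int d^p\sigma_0\,\langle\phi(x_1)\phi(x_2)\hat D^i(\sigma_0)\rangle=(\partial_{1}^i+\partial_{2}^i)\langle\phi(x_1)\phi(x_2)\rangle. \tag{3.6}
$$

To evaluate the left side, introduce $F_\lambda=r^\lambda(\sigma^2+r^2)^{-p/2-\lambda}$, whose Fourier transform is

$$
\frac{2\pi^{p/2}}{\Gamma(p/2+\lambda)}\Big(\frac k2\Big)^{\lambda}K_\lambda(kr).
$$

Set $\Delta=p/2-\mu_a$ and $\Delta'=p/2-\mu_b$. With $\hat D$ at $\sigma_0$, the correlator (3.1) becomes

$$
A\,F_{\mu_a}F_{\mu_b}+B\Big[\frac{\partial^2F_{-\mu_a}\,F_{-\mu_b}}{4\Delta\mu_b}+\frac{F_{-\mu_a}\,\partial^2F_{-\mu_b}}{4\Delta'\mu_a}-\frac{\partial F_{-\mu_a}\!\cdot\partial F_{-\mu_b}}{2\Delta\Delta'}\Big]. \tag{3.7}
$$

The two factors are evaluated at $(\sigma_1-\sigma_0,r_1)$ and $(\sigma_2-\sigma_0,r_2)$, and the derivatives act on $\sigma_0$. To verify (3.7), note that its defect limit gives the two conformal three-point functions with coefficients $A$ and $B$. The expansion (2.2) then turns each power $|\sigma|^{-p-2\lambda}$ into $F_\lambda$.

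After integration by parts in $\sigma_0$, the square bracket reduces to

$$
\frac{p}{8\Delta\Delta'\mu_a\mu_b}\,F_{-\mu_a}\,\partial^2F_{-\mu_b}. \tag{3.8}
$$

The left side of (3.6) is therefore a convolution. In momentum space it equals

$$
\frac2\pi\sin(\pi\mu_a)\,(X^i_{ab}-Z^i_{ab})\,k\,K_{\nu_a}(kr_1)K_{\nu_b}(kr_2).
$$

The right side is $n^i_{ab}$ times the sum of $\mathcal D_bg_b$ and $\mathcal D_ag_a$, with $\mathcal D_b$ acting on $r_1$ and $\mathcal D_a$ on $r_2$. The Bessel recursions give

$$
\mathcal D_bI_{\pm\mu_b}=kI_{\mp\mu_a},\qquad \mathcal D_aK_{\nu_a}=-kK_{\nu_b}.
$$

From (2.4), the right side is then

$$
n^i_{ab}\,(u_a+u_b-1)\,k\,\big[I_{-\mu_a}-I_{\mu_a}\big](kr_1)\,K_{\nu_b}(kr_2).
$$

Since $I_{-\mu}-I_\mu=\frac2\pi\sin(\pi\mu)K_\mu$, we obtain $X^i_{ab}-Z^i_{ab}=n^i_{ab}(u_a+u_b-1)$. Equivalently, there is a single unknown $R^i_{ab}$ such that

$$
X^i_{ab}=u_au_b\,n^i_{ab}+R^i_{ab},\qquad Z^i_{ab}=v_av_b\,n^i_{ab}+R^i_{ab}. \tag{3.9}
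$$

For one field with a boundary, (3.4) and (3.9) are equivalent to eq. (2.36) of [8].

Combining (3.9) with (3.2), we conclude that

$$
R^i_{ab}=0\quad\text{unless both channels are mixed.} \tag{3.10}
$$

Unitarity has entered only to decide which modes are absent. The result therefore also holds order by order in an $\epsilon$-expansion, where this can be read from the action.

## 4 Scattering off the defect

It remains to find $R^i_{ab}$ when both channels are mixed. Then $\nu_a,\nu_b<\min(1,p/2)$, so (2.6) forces $\mu_a=\nu_a$, $\mu_b=\nu_b$ and $p\ge2$. We now pass to Lorentzian signature.

### 4.1 Radiation fields

Let $x^\pm=t\pm\sigma^1$, and let $\vec x$ denote the other coordinates. The map [10]

$$
y^+=-1/x^+,\qquad y^-=x^--\vec x^{\,2}/x^+,\qquad \vec y=\vec x/x^+
$$

preserves the defect and sends future null infinity to the plane $y^+=0$. Two points on this plane are spacelike separated unless they lie on the same generator. Each generator stays at a fixed distance from the defect.

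No signal between bulk points of the plane can therefore pass through the defect, and $\phi$ has its free commutator there. Its Fourier modes are canonical oscillators $a_{\rm out},a_{\rm out}^\dagger$. They describe particles with momentum $k$ along the defect and $\kappa\,n^i$ transverse to it, where $\kappa=\sqrt{-k^2}$.

The $a_{\rm out}$ lower the energy, so they annihilate the vacuum. The energy and transverse momentum crossing null infinity are

$$
H_{\rm out}=\int k^0\,a_{\rm out}^\dagger a_{\rm out},\qquad P^i_{\rm out}=\int\kappa\,n^i\,a_{\rm out}^\dagger a_{\rm out}. \tag{4.1}
$$

Past null infinity is treated in the same way. Integrating (1.2) gives the momentum balance

$$
\Pi^i\equiv\int d^p\sigma\,\hat D^i=P^i_{\rm out}-P^i_{\rm in}. \tag{4.2}
$$

Appendix A shows that radiation travelling along the defect adds nothing to (4.2).

We also need the inequality $H_{\rm out}\le H$, which follows by a standard argument for massless particles (cf. [12]). Keep only the oscillators with $k^0>\eta$. Any product of more than $E/\eta$ annihilators kills the states of energy below $E$, so these oscillators act in a multiple of the Fock representation. Hence $\mathcal H=\mathcal F\otimes\mathcal H'$ and $H=H_{\mathcal F}+H'$. The operator $H'$ is the restriction of $H$ to the Fock vacuum sector, so it is non-negative. Letting $\eta\to0$ proves the claim.

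### 4.2 One-particle states

The Wightman function $|\sigma|^{-p-2\lambda}$ has a Fourier transform supported in the forward cone, where it equals

$$
\frac{2\pi^{p/2+1}(\kappa/2)^{2\lambda}}{\Gamma(p/2+\lambda)\,\Gamma(1+\lambda)}. \tag{4.3}
$$

Let $|k,a,\lambda\rangle$ be the states created by $\hat O_{a,\lambda}$, normalized to $(2\pi)^p\delta^p(k-k')$. Equations (2.2) and (2.3) give

$$
\varphi_a(\sigma,r)|0\rangle=\sqrt\pi\int\frac{d^pk}{(2\pi)^p}\,e^{-ik\cdot\sigma}\sum_\lambda\sqrt{w_{a,\lambda}}\,J_\lambda(\kappa r)\,|k,a,\lambda\rangle .
$$

We suppress $k$ and the delta function from now on. The large-$r$ form of $J_\lambda$ identifies the one-particle states, up to phases that do not depend on $a$:

$$
|a,{\rm out}\rangle=\sum_\lambda\sqrt{w_{a,\lambda}}\,e^{i\pi\lambda/2}|a,\lambda\rangle,\qquad |a,{\rm in}\rangle=\sum_\lambda\sqrt{w_{a,\lambda}}\,e^{-i\pi\lambda/2}|a,\lambda\rangle .
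$$

In a mixed channel these two states are not parallel. The unit vector orthogonal to $|a,{\rm out}\rangle$ is

$$
|\chi_a\rangle=\sqrt{v_a}\,e^{i\pi\mu_a/2}|a,\mu_a\rangle-\sqrt{u_a}\,e^{-i\pi\mu_a/2}|a,-\mu_a\rangle,
$$

and the incoming state decomposes as

$$
|a,{\rm in}\rangle=S_a|a,{\rm out}\rangle-2i\sqrt{u_av_a}\,\sin(\pi\mu_a)\,|\chi_a\rangle,\qquad S_a=u_ae^{-i\pi\mu_a}+v_ae^{i\pi\mu_a}. \tag{4.4}
$$

So $S_a$ is the elastic amplitude. The state $\chi_a$ is orthogonal to all outgoing one-particle states and describes inelastic scattering.

By Lorentz and scale invariance, there are constant matrices $\rho^i$ with

$$
\langle\chi_a|P^i_{\rm out}|\chi_b\rangle=\kappa\,\rho^i_{ab}. \tag{4.5}
$$

Let $e$ be a complex vector with $|e\cdot n|\le1$ for every unit vector $n$. Since $\kappa\le k^0$ for each particle, the Cauchy–Schwarz inequality in (4.1) gives

$$
|\langle\Psi|e\cdot P_{\rm out}|\Psi'\rangle|^2\le\langle H\rangle_\Psi\langle H\rangle_{\Psi'}.
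$$

Take wave packets of the $\chi_a$ concentrated near the rest frame, where $H\to\kappa$. This gives, in operator norm,

$$
\|e\cdot\rho\|\le1. \tag{4.6}
$$

For a boundary, particles leave on one side only, so in addition $\rho\ge0$.

### 4.3 Momentum transfer

We now compute $\langle a,{\rm in}|\Pi^i|b,{\rm in}\rangle$ in two ways. Set $\theta=\pi\mu_a=\pi-\pi\mu_b$.

The first way uses the three-point functions. The defect limit of (3.7) is a sum of products of two Wightman functions, so its $\sigma_0$-integral is again a convolution. Using (3.8) with $\partial^2\to\kappa^2$, together with (4.3), we get

$$
\begin{aligned}
\sqrt{u_au_b}\,\langle a,\mu_a|\Pi^i|b,\mu_b\rangle&=2\kappa\sin\theta\,X^i_{ab},\\
\sqrt{v_av_b}\,\langle a,-\mu_a|\Pi^i|b,-\mu_b\rangle&=2\kappa\sin\theta\,Z^i_{ab}.
\end{aligned}
$$

The other two matrix elements vanish. Hence

$$
\langle a,{\rm in}|\Pi^i|b,{\rm in}\rangle=2\kappa\sin\theta\,\big(-ie^{i\theta}X^i_{ab}+ie^{-i\theta}Z^i_{ab}\big). \tag{4.7}
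$$

The second way uses (4.2). On one-particle states of the corresponding type, $P^i_{\rm in}$ acts as $-\kappa n^i$ and $P^i_{\rm out}$ as $\kappa n^i$. In particular, $P^i_{\rm out}$ does not connect $\chi_a$ to an outgoing one-particle state. From (4.4),

$$
\langle a,{\rm in}|\Pi^i|b,{\rm in}\rangle=\kappa\Big[(1+\bar S_aS_b)\,n^i_{ab}+4\sin^2\!\theta\,\sqrt{u_av_au_bv_b}\;\rho^i_{ab}\Big]. \tag{4.8}
$$

A short computation gives

$$
1+\bar S_aS_b=2\sin\theta\,\big(-ie^{i\theta}u_au_b+ie^{-i\theta}v_av_b\big).
$$

When (3.9) is inserted in (4.7), the terms proportional to $n^i_{ab}$ therefore cancel against those in (4.8). What remains is $R^i_{ab}=\sqrt{u_av_au_bv_b}\,\rho^i_{ab}$. Together with (3.4) and (3.10), this gives our main result:

$$
\boxed{\,C_D=\frac1q\sum_{i,a,b}W_{ab}\,n^i_{ab}\Big[(u_au_b+v_av_b)\,n^i_{ab}+2\sqrt{u_av_au_bv_b}\;\rho^i_{ab}\Big]\,} \tag{4.9}
$$

The coefficients $W_{ab}$ are given in (3.5), the weights $u,v$ are read from the bulk propagator, and $\rho$ obeys (4.6).

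## 5 Boundaries and interfaces

For $q=1$ every pair has $\mu_a=\mu_b=1/2$, so

$$
W_{ab}=C_0\equiv\frac{\Gamma(d/2)^2}{2\pi^d}.
$$

This is the value of $C_D$ for one Dirichlet or Neumann scalar. We set $\beta_a=2\xi_a-1$, so that $\beta_a^2=|S_a|^2$.

### 5.1 Boundary conditions

For a boundary, $n_{ab}=\delta_{ab}$. The one-point functions are

$$
\langle\phi_a^2\rangle=\frac{\beta_aC_\phi}{(2r)^{d-2}},\qquad C_\phi=\frac{\Gamma(d/2-1)}{4\pi^{d/2}}.
$$

Formula (4.9) becomes

$$
\frac{C_D}{C_0}=\sum_{a=1}^N\frac{1+\beta_a^2+(1-\beta_a^2)\rho_{aa}}{2},\qquad 0\le\rho_{aa}\le1. \tag{5.1}
$$

Each term is the mean momentum that a particle in channel $a$ gives to the wall, in units of $2\kappa$. It equals $1$ for a mirror and $1/2$ for a perfect absorber. It follows that

$$
\frac12\sum_{a=1}^N\big(1+\beta_a^2\big)\;\le\;\frac{C_D}{C_0}\;\le\;N. \tag{5.2}
$$

The lower bound is optimal for all values of the $\beta_a$, because the non-local Gaussian boundary conditions of [8,9] attain it. The local minimal-model boundary of [9] attains it through order $1/m^2$, with $\beta=-1+16/m^2$ and $C_D/C_0=1-16/m^2$.

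The upper bound is attained only when every field is Dirichlet or Neumann. To see this, suppose that $\rho_{aa}=1$ in a mixed channel. Then each outgoing particle in $\chi_a$ has its momentum along the defect proportional to the total momentum. It is therefore also proportional to the momentum of the rest of the state. For $p\ge2$ this is a set of measure zero in the Fock decomposition, unless the rest of the state is the vacuum. That case is excluded because $\chi_a$ is orthogonal to one-particle states.

In $d=3$, (5.2) confines the boundary anomaly to

$$
\frac{3N}{64}\le d_1\le\frac{3N}{32}.
$$

Diatlyk, Sun and Wang [13] showed that the Euler anomaly of a unitary local boundary in $d=3$ obeys $b>-d_1$. Combining the two results gives the absolute bound $b>-3N/32$ for such boundaries of $N$ free scalars.

### 5.2 Interfaces

An interface has $2N$ channels, and $n^2=1$. With the diagonal matrix $\tau=\sqrt{1-\beta^2}$, (4.9) reads

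$$
\frac{C_D}{C_0}=\frac12\,{\rm tr}\big(1+n\beta n\beta+n\tau\rho\tau\big).
$$

By Cauchy–Schwarz and (4.6), the last two traces are at most ${\rm tr}\,\beta^2$ and ${\rm tr}\,\tau^2$. Hence $C_D\le2NC_0$, the value for two mirrors.

The interfaces of [1] couple a single scalar through either $\hat\phi$ or $\partial_\perp\hat\phi$. They affect only the even or only the odd channel, and $n$ exchanges these two channels. The inelastic term therefore vanishes.

Let $\zeta$ be the weight moved away from its value for the trivial interface. Then $|a_{\phi^2}|=2^{2-d}C_\phi\,\zeta$, and to all orders

$$
C_D=2C_0\,\zeta=\frac{2^{d-1}C_0}{C_\phi}\,|a_{\phi^2}|. \tag{5.3}
$$

For the Yukawa interface this reproduces the leading result of [1]. For the interface built from the minimal model $\mathcal M(m,m+1)$ it gives $C_D=2/(\pi^2m^2)$ at leading order, whereas [1] finds $18/(\pi^2m^2)$. Appendix B confirms our value directly and explains the difference.

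## 6 Codimension three

For $q\ge4$, and for $q=2$ without monodromy, no pair contributes to (4.9), so $C_D=0$. This agrees with the triviality theorem of [5].

For $q=3$ and $p\ge2$, the only contribution links $\ell=0$ to $\ell=1$, with $(\mu_a,\mu_b)=(-\frac12,\frac32)$. The $\ell=1$ channel cannot be mixed. Let $\xi$ be the sum of $\xi_a$ over the $\ell=0$ channels. Using (2.5), every unitary codimension-three defect obeys

$$
C_D=\frac{\Gamma(\frac d2)\,\Gamma(\frac{p-1}2)}{\pi^{p+1}}\,\xi=\frac{2^{d-1}\,\Gamma(\frac d2)}{\pi^{d/2-2}}\,a_{\phi^2}. \tag{6.1}
$$

The second form uses the expression for $a_{\phi^2}$ that follows from the propagator [1]. Thus the formula found in [1] for quadratic defects receives no corrections from interactions.

In $d=5$, combining (6.1) with $d_2=-3\xi/8$ [1] gives

$$
d_1=-\frac32\,d_2=\frac{9}{16}\,\xi\le\frac{9N}{16}.
$$

The results for the non-monodromy fixed points of [1] are collected below. The last column uses the leading values of $a_{\phi^2}$ computed there.

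| Defect | Exact relation, at the $d$ shown | Leading $C_D$ |
|---|---|---|
| Minimal model, $d=3$ | $C_D=\frac2\pi\,a_{\phi^2}$ | $2/(\pi^2m^2)$ |
| Minimal model, $d=5$ | $C_D=12\,a_{\phi^2}$ | $6/(\pi^2m^2)$ |
| Yukawa, $q=1$, $d\to4$ | $C_D=-\frac{16}{\pi^2}\,a_{\phi^2}$ | $3\epsilon/(32\pi^2)$ |
| Yukawa, $q=3$, $d\to4$ | $C_D=8\,a_{\phi^2}$ | $\epsilon/4$ |

## 7 Monodromy defects

Take a complex scalar with transverse spins $s\in\mathbb Z-\alpha$, where $0<\alpha<1$, and let the defect preserve the $U(1)$ symmetry. Singular modes can occur at $s=-\alpha$ and $s=1-\alpha$. We call their weights $\xi$ and $\tilde\xi$.

Three pairs of spins contribute. The *inner* pair has indices $(\alpha,1-\alpha)$. The two *outer* pairs have indices $(-\alpha,1+\alpha)$ and $(\alpha-1,2-\alpha)$. Their coefficients are

$$
W_0=\frac{2\alpha(1-\alpha)\sin(\pi\alpha)}{\pi^{d-1}}\,\Gamma\Big(\frac d2-1+\alpha\Big)\Gamma\Big(\frac d2-\alpha\Big),
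$$

$$
W_1=W_0\,\frac{(1+\alpha)(d-2+2\alpha)}{(1-\alpha)(d-2-2\alpha)},\qquad \tilde W_1=W_1\big|_{\alpha\to1-\alpha}.
$$

Each spin comprises two real channels, and each pair of spins contributes $2$ to $\sum_{i,a,b}(n^i_{ab})^2$.

On the inner channels, $n^1-in^2$ is a partial isometry of rank two. Taking $e=(1,i)$ in (4.6), we see that

$$
\varrho\equiv\tfrac12\,{\rm Re}\,{\rm tr}\big[(n^1-in^2)(\rho^1+i\rho^2)\big]
$$

satisfies $|\varrho|\le1$. Formula (4.9) becomes

$$
C_D=W_1\xi+\tilde W_1\tilde\xi+W_0\Big[(1-\xi)(1-\tilde\xi)+\xi\tilde\xi+2\varrho\sqrt{\xi(1-\xi)\,\tilde\xi(1-\tilde\xi)}\Big]. \tag{7.1}
$$

The one-point function of the stress tensor follows from the propagator [1,6]. In our notation it reads

$$
\mathcal K_d\,a_T=W_0+(W_1-W_0)\,\xi+(\tilde W_1-W_0)\,\tilde\xi,\qquad \mathcal K_d=\frac{2^d\,d\,\Gamma(\frac{d+1}2)}{\pi^{(d-3)/2}}.
$$

Subtracting this from (7.1) gives

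$$
C_D-\mathcal K_d\,a_T=2W_0\Big[\xi\tilde\xi+\varrho\sqrt{\xi(1-\xi)\,\tilde\xi(1-\tilde\xi)}\Big],\qquad |\varrho|\le1. \tag{7.2}
$$

### 7.1 One singular mode

If $\xi\tilde\xi=0$, the relation $C_D=\mathcal K_da_T$ of [3,6] holds at any coupling. In $d=3$ unitarity forbids having both singular modes. All the unitary monodromy lines considered here therefore obey $C_D=24\,a_T$.

All the monodromy fixed points of [1] have $\tilde\xi=0$. In $d=4$ they satisfy the exact relation

$$
d_1=-d_2=\tfrac32\,\alpha^2(1+\alpha)^2-6\alpha^3(1-\xi). \tag{7.3}
$$

Consider the interactions $(\hat O^-\hat O^{-\dagger})^M$ and $(\hat O^-\hat O^{-\dagger})^M\hat\Phi$, where $\hat O^-$ is the singular mode and $\hat\Phi$ is a minimal-model primary. Let $\alpha=\bar\alpha+\epsilon$, with $\bar\alpha$ the marginal value. Inserting the values of $\xi$ from [1] gives

$$
d_1=\tfrac32\,\alpha^2(1+\alpha)^2-\frac{24\,M^3\,\bar\alpha}{{\rm Fr}_M^2\,c^2}\,\epsilon^2+O(\epsilon^3).
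$$

Here ${\rm Fr}_M$ is the Franel number, $c=1$ for the first interaction, and $c=C_{\hat\Phi\hat\Phi\hat\Phi}$ for the second.

The violation at order $\epsilon^2$ reported in [1] comes from keeping only the outer pair, which gives $C_D=W_1\xi$. However, the interaction also generates the regular mode at $s=-\alpha$. The inner pair then adds $W_0(1-\xi)$ at the same order, and this restores the relation.

### 7.2 Two singular modes

If $\xi+\tilde\xi>1$, then $\xi\tilde\xi>(1-\xi)(1-\tilde\xi)$, and (7.2) gives $C_D>\mathcal K_da_T$ strictly. The relation therefore fails even for the Gaussian defect with $\xi=\tilde\xi=1$. In $d=4$ that defect has

$$
d_1+d_2=3\alpha^2(1-\alpha)^2.
$$

This disagrees with table 1 of [6], whose $d_1$ has no term proportional to $\xi\tilde\xi$. The discrepancy can be seen without computing the inner pair. The two outer pairs alone exceed the tabulated $d_1$ by $\frac32\alpha^2(1-\alpha)^2$, and the remaining part of $\hat D$ has non-negative norm. For $\xi\tilde\xi=0$ we agree with [6].

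## 8 Outlook

For a free scalar bulk, $C_D$ is a weighted momentum transfer to the defect. It is fixed by the propagator unless two linked channels both scatter inelastically. In that case, positivity of the energy confines it to an explicit interval.

The analysis has three limitations. It constrains the defects that exist but does not construct new ones. It does not determine the weights $\xi_a$, which still require a dynamical calculation. Finally, we have not shown that the upper bound in (5.2) is optimal at intermediate $\beta_a$. Conformal symmetry may keep $\rho$ a finite distance below one, and it would be useful to combine (5.1) with the numerical bootstrap of [8,9].

A natural next step is to treat other free bulk fields. Maxwell theory with a boundary [14] and free fermions with an interacting surface defect [15] also have free radiation fields at null infinity, so the method of Section 4 may apply to them.

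## A Momentum balance at null infinity

We derive (4.2) between wave packets of the states $|k,a,\lambda\rangle$ that are smooth and compactly supported inside the forward cone. These are smooth vectors of the defect conformal group. Matrix elements between them therefore extend to the conformal completion of Minkowski space, where the defect expansion applies.

The translation $\partial_i$ extends to a conformal Killing vector $\varepsilon$. By (1.2), the current $T^{\mu\nu}\varepsilon_\nu$ has divergence $\delta^q(x_\perp)\,\varepsilon_i\hat D^i$, once total derivatives are absorbed into terms supported on the defect. Gauss's theorem equates $\Pi^i$ with the difference of its fluxes through future and past null infinity. We must show that neither flux has a part concentrated on the defect.

In the frame of Section 4.1, the flux per unit transverse volume away from the defect is proportional to

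$$
y_\perp^i\int dy^-\,d^{p-2}y_\parallel\;T_{--}.
$$

Expand this near $y_\perp=0$, including possible terms supported there. By boost and dilatation covariance, each term is a homogeneous distribution in $y_\perp$ of degree $\hat\Delta-p+1-q$, multiplied by

$$
\int dy^-\,d^{p-2}y_\parallel\;\hat X_{--}.
$$

Here $\hat X$ is a defect operator of dimension $\hat\Delta$, either primary or descendant.

Only primaries of parallel spin at most two occur in the expansion of $T$. If the primary has spin zero or one, then $\hat X_{--}$ contains an explicit $\partial_-$ and integrates to zero. If it has spin two, unitarity gives $\hat\Delta\ge p$. The degree then exceeds $-q$, so the term is integrable and cannot be supported at $y_\perp=0$.

It remains to consider the points at spatial and timelike infinity. There $\varepsilon$ vanishes quadratically, so a ball of radius $\delta$ around such a point contributes $O(\delta^{\hat\Delta+1})$, which tends to zero.

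The flux is thus the convergent integral over bulk generators, which is (4.1). This proves (4.2).

## B Two perturbative checks

**The minimal-model interface.** In $d=3$, take the coupling $g\,\hat\Phi\,\partial_\perp\hat\phi$. Here $\hat\Phi$ is unit-normalized and has dimension $1/2$ at leading order, and $g^2C_\phi=2/(\pi^2m^2)$ at the fixed point [1].

The operator used in [1] is $g\,\hat\Phi\,\partial_\perp^2\hat\phi=-g\,\hat\Phi\,\partial_\sigma^2\hat\phi$. Its norm is $9g^2C_\phi$, but it is not a primary. Removing total derivatives gives the primary

$$
\hat D=g\Big[\partial_\sigma\hat\Phi\cdot\partial_\sigma\hat\phi-\tfrac14\,\partial_\sigma^2(\hat\Phi\hat\phi)\Big].
$$

Wick contractions give $C_D=(5-8+4)\,g^2C_\phi=2/(\pi^2m^2)$, in agreement with (5.3).

**The inelastic term.** In $d=4$, take three Neumann scalars with boundary coupling $g\,\phi_1\phi_2\phi_3$. We work at order $g^2$, where the running of $g$ plays no role. The regular mode of $\phi_1$ is $g\,\hat\phi_2\hat\phi_3$, and it has a small weight $u$.

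Its three-point function with $\hat D$ follows from Wick's theorem and the Neumann value $Z=1$. Using (2.3) and (3.5), one finds $X=\frac23u$. Since $X=u^2+uv\rho$, this predicts $\rho=2/3$.

On the other hand, $\chi$ is the two-particle state created by $\hat\phi_2\hat\phi_3$. At rest and with $\kappa=1$, its phase-space measure is $d\omega\,d^2k/(\kappa_2\kappa_3)$, where

$$
\kappa_2=\sqrt{\omega^2-k^2},\qquad \kappa_3=\sqrt{(1-\omega)^2-k^2}.
$$

The two integrals we need are

$$
\int\frac{d\omega\,d^2k}{\kappa_2\kappa_3}=-\pi\int_0^1d\omega\,\log|1-2\omega|=\pi,\qquad \int\frac{d\omega\,d^2k}{\kappa_2}=2\pi\Big(\frac12-\frac13\Big)=\frac\pi3 .
$$

The mean of $\kappa_2+\kappa_3$ is therefore $2/3$, as (4.5) requires.

## References

[1] V. Bashmakov and J. Sisti, *Exploring Defects with Degrees of Freedom in Free Scalar CFTs*, arXiv:2410.01716.

[2] M. Billò, V. Gonçalves, E. Lauria and M. Meineri, *Defects in conformal field theory*, arXiv:1601.02883.

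[3] L. Bianchi, M. Meineri, R. C. Myers and M. Smolkin, *Rényi entropy and conformal defects*, arXiv:1511.06713.

[4] K. Jensen, A. O'Bannon, B. Robinson and R. Rodgers, *From the Weyl Anomaly to Entropy of Two-Dimensional Boundaries and Defects*, arXiv:1812.08745.

[5] E. Lauria, P. Liendo, B. C. van Rees and X. Zhao, *Line and surface defects for the free scalar field*, arXiv:2005.02413.

[6] L. Bianchi, A. Chalabi, V. Procházka, B. Robinson and J. Sisti, *Monodromy Defects in Free Field Theories*, arXiv:2104.01220.

[7] S. Giombi, E. Helfenberger, Z. Ji and H. Khanchandani, *Monodromy Defects from Hyperbolic Space*, arXiv:2102.11815.

[8] C. Behan, L. Di Pietro, E. Lauria and B. C. van Rees, *Bootstrapping boundary-localized interactions*, arXiv:2009.03336.

[9] C. Behan, L. Di Pietro, E. Lauria and B. C. van Rees, *Bootstrapping boundary-localized interactions II: Minimal models at the boundary*, arXiv:2111.04747.

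[10] D. M. Hofman and J. Maldacena, *Conformal collider physics: Energy and charge correlations*, arXiv:0803.1467.

[11] M. Meineri, J. Penedones and A. Rousset, *Colliders and conformal interfaces*, arXiv:1904.10974.

[12] D. Buchholz, *Collision theory for massless bosons*, Commun. Math. Phys. **52** (1977) 147.

[13] O. Diatlyk, Z. Sun and Y. Wang, *Defect Anomalies at a Distance*, arXiv:2611.08476.

[14] S. Bartlett-Tisdall, C. P. Herzog and V. Schaub, *Bootstrapping Boundary QED Part I*, arXiv:2312.07692.

[15] C. P. Herzog and D. Lloyd-Jones, *Defect conformal field theories with free-in-the-bulk fermions*, arXiv:2610.14176.
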